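\documentclass[a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\Hess}{{\rm Hess}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\II}{{\rm II}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\bE}{{\bf E}}
\newcommand{\bM}{{\bf M}}
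\newcommand{\bv}{{\bf v}}

\begin{document}

\title[Stable maps into K\"ahler $C$-spaces]{Stable harmonic maps and stable minimal surfaces in homogeneous K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stable harmonic maps from closed or parabolic Riemann surfaces into every simply-connected compact homogeneous K\"ahler manifold. They all minimize the energy, and they are exactly the maps whose projection to each generalized Grassmannian is holomorphic or anti-holomorphic. The Dynkin diagram decides which signs can occur together. We also prove that every stable integral $2$-varifold minimizes area under deformations. For closed domains of any dimension, we show that the projections of a local minimizer of the energy pull back holomorphic functions to harmonic functions, and that stability alone does not imply this.
\end{abstract}

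\maketitle

\section{Introduction}

Let $(M,J,g)$ be a compact K\"ahler manifold. The {\it energy} of a smooth map $f$ from a Riemannian manifold $N$ into $M$ is
\[
\bE(f):=\frac12\int_N|df|^2 .
\]
A critical point of $\bE$ is a {\it harmonic map}. It is {\it stable} if the second variation is non-negative for all compactly supported deformations. When $N$ is a Riemann surface, holomorphic and anti-holomorphic maps (for short, {\it $\pm$-holomorphic} maps) minimize $\bE$ in their homotopy classes, just as complex curves minimize area. We are concerned with the converse problem: how much complex analyticity is forced by stability?

Lawson-Simons \cite{LS} showed that the stable integral currents of $\C P^n$ are complex cycles. Siu-Yau \cite{SY} proved, as a step towards the Frankel conjecture, that a stable harmonic $2$-sphere is $\pm$-holomorphic when the bisectional curvature is positive. For closed surfaces of any genus, the same conclusion is due to Burns-de Bartolomeis \cite{BdB} for $\C P^n$, and to Burns-Burstall-de Bartolomeis-Rawnsley \cite{BBBR} and Ohnita-Udagawa \cite{OhU} for irreducible Hermitian symmetric spaces of compact type. The last two papers average the second variation over holomorphic vector fields. This step makes sense on any simply-connected compact homogeneous K\"ahler manifold, that is, on any {\it K\"ahler $C$-space}. Kajigaya \cite{Kaj} carried it out for discrete harmonic maps from weighted graphs, and found that the stable ones are constant if the holomorphic sectional curvature is positive. Li-Petersen \cite{LP} have since verified this hypothesis for all K\"ahler $C$-spaces (see also \cite{Lee}). Thus one-dimensional domains are understood.

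For a surface, the averaging shows that a certain symmetric $2$-tensor built from $df$ lies in the kernel of the Calabi curvature operator. On an irreducible Hermitian symmetric space this operator is invertible, and the proof ends there. (See \cite{Itoh, LP} for studies of the operator on other $C$-spaces.) In general it has a kernel, which may even jump when the metric varies, and a stable map need not be $\pm$-holomorphic although the isometry group is simple. To our knowledge, the stable maps have not been determined in this generality. We determine them here for every K\"ahler $C$-space and every invariant K\"ahler metric.

Recall that a K\"ahler $C$-space $M=G^\C/P$ is described by a set $\Theta$ of {\it marked nodes} in the Dynkin diagram of a compact semisimple group $G$. Each $i\in\Theta$ gives a holomorphic fibration
\[
\pi_i:M\to M_i
\]
onto a {\it generalized Grassmannian}, that is, a $C$-space with $b_2=1$. It also gives a rational curve $\Gamma_i\subset M$, whose area we denote by $A_i$. These curves form a basis of $H_2(M;\Z)\simeq\pi_2(M)$. A map $f$ from a closed Riemann surface represents a class $\sum_i d_i[\Gamma_i]$, and we call $(d_i)_{i\in\Theta}$ its {\it degree}. Our main result is the following.

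\begin{theorem}\label{thm:main1}
Let $M$ be a K\"ahler $C$-space, $\Sigma$ a connected Riemann surface which is closed or parabolic, and $f:\Sigma\to M$ a smooth map. The following are equivalent.
\begin{enumerate}
\item[(i)] $f$ is a stable harmonic map.
\item[(ii)] For each $i\in\Theta$, the map $\pi_i\circ f$ is holomorphic or anti-holomorphic.
\item[(iii)] $f$ minimizes the energy under compactly supported homotopies.
\end{enumerate}
If they hold and $i,j\in\Theta$ are adjacent, then $\pi_i\circ f$ and $\pi_j\circ f$ are both holomorphic or both anti-holomorphic. If moreover $\Sigma$ is closed, then $\bE(f)=\sum_iA_i|d_i|$.
\end{theorem}

Note that (ii) does not involve the metric, and that no energy bound is assumed when $\Sigma=\C$. The theorem tells us exactly which homotopy classes of spheres contain a minimizer.

\begin{corollary}\label{cor:main}
\begin{enumerate}
\item[(i)] A class $(d_i)\in\pi_2(M)$ contains a stable harmonic $2$-sphere if and only if $d_id_j\geq0$ for all adjacent $i,j\in\Theta$. If this condition fails, no stable harmonic map from a closed Riemann surface has degree $(d_i)$.
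\item[(ii)] All stable harmonic maps from closed Riemann surfaces into $M$ are $\pm$-holomorphic if and only if either $b_2(M)=1$, or $b_2(M)=2$ and the two marked nodes are adjacent.
\end{enumerate}
\end{corollary}

For example, $SU(3)/T^2$ admits no stable harmonic map of degree $(1,-1)$, whereas $SU(4)/T^3$ contains an energy minimizing sphere of degree $(1,0,-1)$.

Next we turn to the area functional $\bM$, in the setting of Lawson-Simons. No regularity is assumed, and two-dimensional integral currents are included through their associated varifolds.

\begin{theorem}\label{thm:main2}
An integral $2$-varifold $\bv$ in a K\"ahler $C$-space $M$ is stable if and only if $\bM(\phi_\#\bv)\geq\bM(\bv)$ for every smooth map $\phi:M\to M$ homotopic to the identity. In this case, each $\pi_{i\#}\bv$ is an effective holomorphic $1$-cycle $Z_i$ of $M_i$ (possibly zero), and
\[
\bM(\bv)=\sum_{i\in\Theta}A_i\deg Z_i .
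\]
If the marked nodes are pairwise adjacent, in particular if $b_2(M)=1$, then the stable integral $2$-varifolds are exactly the effective holomorphic $1$-cycles of $M$.
\end{theorem}

The restriction on the dimension matters, since the three-dimensional quadric contains a stable totally real $3$-sphere \cite{Tak}. For the energy, however, a statement survives in all dimensions. Following Loubeau \cite{Lou}, we call a map into a K\"ahler manifold a {\it pseudo harmonic morphism} if it pulls back local holomorphic functions to harmonic functions.

\begin{theorem}\label{thm:main3}
\begin{enumerate}
\item[(i)] Let $N$ be a closed Riemannian manifold and $M$ a K\"ahler $C$-space. If $f:N\to M$ is a local minimum of $\bE$ in the $C^\infty$-topology, then every $\pi_i\circ f$ is a pseudo harmonic morphism.
\item[(ii)] There is a stable harmonic map from a closed $12$-manifold into $G_2/T^2$, with an invariant K\"ahler metric, for which this conclusion fails. In particular, it is not a local minimum.
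\end{enumerate}
\end{theorem}

For Hermitian symmetric targets, conclusions of the type (i) go back to \cite{BBBR} (see also \cite{Chen}). We do not claim a converse of (i).

The averaging step in our proofs is that of \cite{LS, BBBR, OhU, Kaj}. The main new ingredient is Proposition \ref{prop:null}, which restricts the decomposable tensors in the kernel of the Calabi operator. We degenerate such a tensor to a product of two root vectors. When these commute, the equation acquires a larger symmetry group, and Borel's fixed point theorem applies. There is one exceptional solution, for a single ray of metrics on $G_2/T^2$. It is not tangent to any stable surface, but it produces the example in Theorem \ref{thm:main3} (ii). For Theorem \ref{thm:main3} (i), we combine the maximum principle on $G\backslash G^\C$ with a computation in a generalized Verma module.

Section \ref{sec:pre} collects the curvature and variational formulas. Theorem \ref{thm:main1} and Corollary \ref{cor:main} are proved in Section \ref{sec:surf}, and Theorem \ref{thm:main2} in Section \ref{sec:var}. The two parts of Theorem \ref{thm:main3} occupy Sections \ref{sec:high} and \ref{sec:g2}.

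\section{Preliminaries}\label{sec:pre}

\subsection{K\"ahler $C$-spaces}
We refer to \cite[Chapter 8]{Besse} for the facts in this subsection. Let $G$ be a compact simply-connected semisimple Lie group with maximal torus $T$ and simple roots $\alpha_j$. We write a root as $\alpha=\sum_jn_j(\alpha)\alpha_j$, and we denote by $(\,,\,)$ the Killing form of $\fg^\C$ and the induced product on weights. Let $\overline{Z}$ be the conjugate of $Z\in\fg^\C$ with respect to $\fg$, and put $Z^*:=-\overline Z$. Then $\langle Z,W\rangle:=(Z,W^*)$ is a Hermitian inner product, and $\ad Z^*$ is the adjoint of $\ad Z$. Unit root vectors $E_\alpha$ satisfy $[[E_\alpha,E_\alpha^*],E_\beta]=(\alpha,\beta)E_\beta$.

Fix a non-empty set $\Theta$ of nodes and numbers $\lambda_i>0$ $(i\in\Theta)$. We give $E_\alpha$ the {\it level} $\sum_{i\in\Theta}\lambda_in_i(\alpha)$, and the Cartan subalgebra the level $0$. The parts of negative, zero and positive level form a decomposition $\fg^\C=\overline\fn\oplus\fk^\C\oplus\fn$. Let $P$ be the parabolic subgroup with Lie algebra $\fp=\overline\fn\oplus\fk^\C$, and put $M=G^\C/P=G/K$. At the origin $o$ we have $T_o^{1,0}M=\fn$ and $T_o^\C M=\fm^\C:=\fn\oplus\overline\fn$. The formula
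\[
g(X,\overline Y)=a\langle X,Y\rangle\qquad(X,Y\in\fn,\ X\text{ of level }a)
\]
defines an invariant K\"ahler metric, with K\"ahler form $\omega=g(J\cdot,\cdot)$. Every K\"ahler $C$-space arises in this way. It is the K\"ahler product of the spaces attached to the simple factors of $G$.

The choice $\Theta=\{i\}$, $\lambda_i=1$ gives $M_i=G^\C/P_i$ with its metric $g_i$ and K\"ahler form $\omega_i$. For a positive root $\alpha$, we have $d\pi_i(E_\alpha)\neq0$ if and only if $n_i(\alpha)>0$. Moreover,
\begin{equation}\label{eq:sum}
g=\sum_{i\in\Theta}\lambda_i\,\pi_i^*g_i .
\end{equation}
Thus $M$ is a K\"ahler submanifold of $\widehat M:=\prod_i(M_i,\lambda_ig_i)$. The curve $\Gamma_i$ is the orbit of $o$ under the subgroup $SL_2(\C)$ attached to $\alpha_i$. The map $\pi_i$ sends it to a generator of $H_2(M_i;\Z)$ and contracts $\Gamma_j$ for $j\neq i$.

\subsection{Curvature}
For $(1,0)$-vectors we put $R(X,\overline V,Y,\overline W):=g(R(X,\overline V)Y,\overline W)$. This is symmetric in $X,Y$ and in $V,W$. The next formula is a convenient form of Itoh's computation \cite{Itoh}.

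\begin{lemma}\label{lem:curv}
Let $X,Y,V,W\in\fn$ have levels $a,b,c,d$, and put
\[
\Phi:=\langle[[X,V^*],Y],W\rangle,\qquad\Psi:=\langle[[Y,V^*],X],W\rangle .
\]
Then
\begin{equation}\label{eq:curv}
(a+b)\,R(X,\overline V,Y,\overline W)=\min(a,c)\min(b,d)\,\Phi+\min(b,c)\min(a,d)\,\Psi .
\end{equation}
\end{lemma}

\begin{proof}
We regard $Z\in\fg$ as a Killing field, put $\Lambda(Z):=(\nabla Z)_o$, and extend $\Lambda$ complex linearly. By \cite[Chapter X]{KN}, we have $\Lambda(Z)=\ad Z$ for $Z\in\fk$,
\[
2g(\Lambda(Z)Y,U)=g([Z,Y]_\fm,U)+g([U,Z]_\fm,Y)+g(Z,[U,Y]_\fm)\qquad(Z,Y,U\in\fm),
\]
and $R(Z,Z')=[\Lambda(Z),\Lambda(Z')]-\Lambda([Z,Z'])$. Let $Z$ have level $e\in\R$ and let $Y$ have level $b>0$. Then $\Lambda(Z)Y$ is $[Z,Y]$ times $(|e+b|+b-|e|)/2|e+b|$ if $e+b\neq0$, and is zero otherwise. In other words,
\begin{equation}\label{eq:nom}
\Lambda(Z)Y=\begin{cases}\frac{b}{e+b}[Z,Y]&(e\geq0),\\ [Z,Y]&(-b<e\leq0),\\ 0&(e\leq-b).\end{cases}
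\end{equation}

Both sides of \eqref{eq:curv} vanish unless $a+b=c+d$, so we assume this and call the sum $s$. We have
\[
R(X,\overline V)Y=-\Lambda(X)\Lambda(V^*)Y+\Lambda(V^*)\Lambda(X)Y+\Lambda([X,V^*])Y .
\]
The Jacobi identity gives $\langle[V^*,[X,Y]],W\rangle=\Psi-\Phi$. Hence \eqref{eq:nom} yields
\[
R(X,\overline V,Y,\overline W)=-\max(b-c,0)\,\Psi+\frac{bd}{s}(\Psi-\Phi)+\min(b,d)\,\Phi .
\]
Since $s-\max(b,d)=\min(a,c)$, the coefficient of $\Phi$ is $\min(a,c)\min(b,d)/s$. The coefficient of $\Psi$ is $bd/s$ if $b\leq c$, and $ac/s$ if $b>c$. This is \eqref{eq:curv}.
\end{proof}

We write $X\cdot Y$ for the symmetric product. A tensor $\sum_kX_k\cdot Y_k\in S^2T^{1,0}_xM$ is called {\it null} if $\sum_kR(X_k,\overline V,Y_k,\overline W)=0$ for all $V,W\in T_x^{1,0}M$. The null tensors form the kernel of the Calabi operator. At $o$ this is a $K$-invariant complex subspace, and therefore a sum of weight spaces of $T$.

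\subsection{Second variation and averaging}
For a real tensor $t=\sum_ku_k\otimes u_k$ at a point of $M$, define a symmetric endomorphism by $\cR_t(U):=\sum_kR(U,u_k)u_k$. Let $\{V_s\}$ be an orthonormal basis of $\fg$, viewed as Killing fields. They span every tangent space, and $\sum_s|V_s|^2$ is constant.

\begin{lemma}\label{lem:alg}
\begin{enumerate}
\item[(i)] $\sum_s\{g(\cR_tV_s,V_s)-g(\cR_tJV_s,JV_s)\}=0$.
\item[(ii)] $\cR_t$ commutes with $J$ if and only if the $(2,0)$-part $t^{2,0}$ is null.
\item[(iii)] If $t=u_1\otimes u_1+u_2\otimes u_2$ and $\frac12(u_1-\ii u_2)=X+\overline Y$ with $X,Y$ of type $(1,0)$, then $t^{2,0}=4X\cdot Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
The tensor field $\sum_sV_s\otimes V_s$ is $G$-invariant. At $o$ it is dual to the restriction to $\fm$ of the invariant inner product of $\fg$, so it is $J$-invariant. This gives (i). Next, $\cR_t$ commutes with $J$ if and only if $g(\cR_t\overline V,\overline W)=0$ for all $V,W$ of type $(1,0)$. By the K\"ahler symmetries, this number is $-\sum_kR(u_k^{1,0},\overline V,u_k^{1,0},\overline W)$, which gives (ii). Finally, (iii) follows from $t=2(Z\otimes\overline Z+\overline Z\otimes Z)$ with $Z=X+\overline Y$.
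\end{proof}

Let $f:N\to M$ be harmonic, and take $t=\sum_kdf(e_k)\otimes df(e_k)$ for an orthonormal frame $\{e_k\}$. The second variation is $\Hess_f(U,W)=\int_Ng(\mathcal JU,W)$, where $\mathcal J=\nabla^*\nabla-\cR_t$. A Killing field $V$ satisfies $\mathcal JV=0$ along $f$. Since $J$ is parallel, it follows that
\begin{equation}\label{eq:jac}
\mathcal J(JV)=J\cR_tV-\cR_tJV .
\end{equation}

A surface is {\it parabolic} if it carries compactly supported smooth functions $\chi_n$ such that $\int|d\chi_n|^2\to0$ and $\chi_n=1$ on any given compact set for large $n$. On a closed surface we take $\chi_n\equiv1$. The following is the argument of \cite{BBBR, OhU} with a cut-off inserted.

\begin{proposition}\label{prop:ave}
If $f$ is a stable harmonic map from a closed or parabolic surface into $M$, then $t^{2,0}$ is null at every point.
\end{proposition}

\begin{proof}
For any field $U$ along $f$, we have $\Hess_f(\chi U,\chi U)=\int|d\chi|^2|U|^2+\chi^2g(\mathcal JU,U)$. By \eqref{eq:jac} and Lemma \ref{lem:alg} (i),
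\[
\sum_s\Hess_f(\chi_nJV_s,\chi_nJV_s)=\int|d\chi_n|^2\sum_s|V_s|^2\longrightarrow0 .
\]
Each summand is non-negative, so each tends to zero. If $W$ has compact support, then $\int g(\mathcal J(JV_s),W)=\Hess_f(\chi_nJV_s,W)$ for large $n$, and this tends to zero by the Cauchy-Schwarz inequality. Thus $\mathcal J(JV_s)=0$. Now use \eqref{eq:jac} and Lemma \ref{lem:alg} (ii).
\end{proof}

\section{Classification I: harmonic maps from surfaces}\label{sec:surf}

\subsection{Decomposable null tensors}
For a $(1,0)$-vector $X$, put
\[
\Theta(X):=\{i\in\Theta\mid d\pi_i(X)\neq0\}.
\]
Two sets of nodes are {\it separated} if they are disjoint and no edge of the Dynkin diagram joins them. For $G_2$, we denote the short and the long simple root, and their nodes, by $\sigma$ and $\tau$. A product $X\cdot Y$ is null if and only if the product of the components in each simple factor is null. It therefore suffices to study simple groups.

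\begin{proposition}\label{prop:null}
Let $G$ be simple, and let $X,Y\in\fn$ be non-zero vectors such that $X\cdot Y$ is null.
\begin{enumerate}
\item[(i)] If $G\neq G_2$, then $\Theta(X)$ and $\Theta(Y)$ are separated.
\item[(ii)] If $G=G_2$, then both nodes are marked, $\lambda_\tau=2\lambda_\sigma$, and $X,Y$ are root vectors of $\sigma$ and $\sigma+\tau$ in some order.
\end{enumerate}
\end{proposition}

We begin with two lemmas. The first does not involve the metric. Fix a node $i$, and let $\fg^\C=\bigoplus_{k\in\Z}\fg^k$ be the grading by $n_i$.

\begin{lemma}\label{lem:borel}
Let $k,l>0$. There are no non-zero $X\in\fg^k$ and $Y\in\fg^l$ such that
\begin{equation}\label{eq:borel}
[X,Y]=0\quad\text{and}\quad[[X,\fg^{-r}],Y]=0\ \text{ for all }0<r<k+l .
\end{equation}
\end{lemma}

\begin{proof}
Otherwise the solutions form a non-empty closed subvariety of $\mathbb P(\fg^k)\times\mathbb P(\fg^l)$. It is invariant under the connected group with Lie algebra $\fg^0$. By Borel's fixed point theorem, it contains a point fixed by the standard Borel subgroup of this group. Such a point is a pair of root vectors $E_\alpha,E_\beta$ annihilated by $\ad E_{\alpha_j}$ for all $j\neq i$. Hence $(\alpha,\alpha_j)\geq0$ and $(\beta,\alpha_j)\geq0$ for $j\neq i$.

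Let $\xi\neq0$ be the component of $\alpha_i$ orthogonal to ${\rm span}\{\alpha_j\}_{j\neq i}$. Then $\alpha=k\xi+\alpha'$ and $\beta=l\xi+\beta'$, where $\alpha',\beta'$ are dominant elements of that span. Dominant elements have non-negative inner product, so $(\alpha,\beta)\geq kl|\xi|^2>0$. But \eqref{eq:borel} with $r=k$ gives $0=[[E_\alpha,E_\alpha^*],E_\beta]=(\alpha,\beta)E_\beta$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:roots}
Let $G$ be simple and $E_\alpha,E_\beta\in\fn$. If $E_\alpha\cdot E_\beta$ is null, then one of the following holds.
\begin{enumerate}
\item[(a)] $(\alpha,\beta)=0$, and no $i\in\Theta$ satisfies both $n_i(\alpha)>0$ and $n_i(\beta)>0$.
\item[(b)] $G=G_2$, both nodes are marked, $\lambda_\tau=2\lambda_\sigma$, and $\{\alpha,\beta\}=\{\sigma,\sigma+\tau\}$.
\end{enumerate}
Conversely, $E_\alpha\cdot E_\beta$ is null in case {\rm (b)}.
\end{lemma}

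\begin{proof}
Let $a\leq b$ be the levels of $\alpha,\beta$, and put $q:=|[E_\alpha^*,E_\beta]|^2$. For $X=V=E_\alpha$ and $Y=W=E_\beta$, we have $\Phi=(\alpha,\beta)$, $\Psi=q$ and $\Psi-\Phi=|[E_\alpha,E_\beta]|^2$. By Lemma \ref{lem:curv}, the vanishing of $R(E_\alpha,\overline{E_\alpha},E_\beta,\overline{E_\beta})$ is equivalent to
\begin{equation}\label{eq:bis}
b\,(\alpha,\beta)+a\,q=0 .
\end{equation}

Suppose $(\alpha,\beta)\geq0$. Then $(\alpha,\beta)=q=0$, and so $[E_\alpha,E_\beta]=0$. The Jacobi identity now gives $\Phi=\Psi$ for $X=E_\alpha$, $Y=E_\beta$ and arbitrary $V,W$. Both coefficients in \eqref{eq:curv} are positive. Hence
\[
\langle[[E_\alpha,V^*],E_\beta],W\rangle=0\qquad\text{for all }V,W\in\fn .
\]
Assume that $k=n_i(\alpha)$ and $l=n_i(\beta)$ are positive for some $i\in\Theta$. For $0<r<k+l$, both $\fg^r$ and $\fg^{k+l-r}$ lie in $\fn$. Thus $E_\alpha,E_\beta$ satisfy \eqref{eq:borel}, contrary to Lemma \ref{lem:borel}. This proves (a).

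Suppose $(\alpha,\beta)<0$. Then $q>0$, so $\beta-\alpha$ is a root, and $|\beta-\alpha|^2>|\alpha|^2+|\beta|^2$. This is possible only if $G=G_2$ and $\alpha,\beta$ are short. The only obtuse pair of short positive roots is $\{\sigma,\sigma+\tau\}$. For this pair, $(\alpha,\beta)=-\frac12|\sigma|^2$ and $q=|[E_\sigma,E_\tau]|^2=-(\sigma,\tau)=\frac32|\sigma|^2$. So \eqref{eq:bis} means $b=3a$, which is (b). The converse holds because $2\sigma+\tau$ is a sum of two positive roots in only one way, so that \eqref{eq:bis} is the only condition to be checked.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:null}]
Let $\varphi$ be a real linear functional taking distinct values on the roots. Among the roots occurring in $X$ and in $Y$, let $\alpha$ and $\beta$ be those on which $\varphi$ is largest. The component of $X\cdot Y$ of weight $\alpha+\beta$ is a non-zero multiple of $E_\alpha\cdot E_\beta$. Hence $E_\alpha\cdot E_\beta$ is null.

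(i) Here Lemma \ref{lem:roots} (a) holds for every $\varphi$. If $i\in\Theta(X)\cap\Theta(Y)$, choose $\varphi$ close to $n_i$. Then $n_i(\alpha),n_i(\beta)>0$, a contradiction. So the two sets are disjoint. Suppose that $i\in\Theta(X)$ and $j\in\Theta(Y)$ are adjacent, and choose $\varphi$ close to $n_i+n_j$. By disjointness, $n_i(\alpha)>0=n_j(\alpha)$ and $n_j(\beta)>0=n_i(\beta)$. The support of a root is connected and the diagram is a tree, so the supports of $\alpha$ and $\beta$ lie on opposite sides of the edge $ij$. Therefore $(\alpha,\beta)=n_i(\alpha)n_j(\beta)(\alpha_i,\alpha_j)<0$, again a contradiction.

(ii) Of two orthogonal positive roots of $G_2$, at least one is not simple and so has full support. Hence (a) never occurs, and (b) holds for every $\varphi$. Using both $\varphi$ and $-\varphi$, we see that the highest and the lowest weight of $X\cdot Y$ are both $2\sigma+\tau$. Thus $X$ and $Y$ are root vectors.
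\end{proof}

\subsection{Proof of Theorem \ref{thm:main1}}
Suppose (i). In a local coordinate $z$, write $\p f/\p z=X+\overline Y$ with $X,Y$ of type $(1,0)$. By Proposition \ref{prop:ave} and Lemma \ref{lem:alg} (iii), $X\cdot Y$ is null. We claim that $\Theta(X)$ and $\Theta(Y)$ are separated at each point.

We may work in one simple factor. By Proposition \ref{prop:null}, it is enough to exclude that $G=G_2$ and $X,Y$ are both non-zero on an open set. In that case $K=T$. For a local lift $F$ of $f$ to $G$, we have
\[
F^{-1}\p_zF=\kappa+X+\overline Y,\qquad F^{-1}\p_{\bar z}F=\overline\kappa+Y+\overline X .
\]
Here $\kappa$ takes values in the Cartan subalgebra, and $X,Y$ in the root spaces of $\sigma$ and $\sigma+\tau$, in a locally constant order. The component of the Maurer-Cartan equation in the root space of $2\sigma+\tau$ reads $[X,Y]=0$. This is false because $2\sigma+\tau$ is a root, and the claim follows.

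Now let $i,j\in\Theta$ be equal or adjacent. The claim shows that $|d\pi_i(X)|^2|d\pi_j(Y)|^2\equiv0$. Since $M$ is real analytic, so is the harmonic map $f$. Hence one of the two factors vanishes identically on $\Sigma$. That is, $\pi_i\circ f$ is anti-holomorphic or $\pi_j\circ f$ is holomorphic. Taking $i=j$ gives (ii). Taking $i,j$ adjacent, in both orders, gives the assertion on adjacent nodes.

Suppose (ii), and put $\epsilon_i=1$ or $-1$ according as $\pi_i\circ f$ is holomorphic or anti-holomorphic. By \eqref{eq:sum}, any map $f'$ satisfies the pointwise inequality
\[
\tfrac12|df'|^2\,dv_\Sigma\geq\sum_i\epsilon_i\lambda_i\,(\pi_i\circ f')^*\omega_i,
\]
with equality for $f'=f$. The integral of the right hand side is unchanged by compactly supported homotopies. This proves (iii), and the formula for $\bE(f)$ when $\Sigma$ is closed. Clearly (iii) implies (i). \qed

\begin{remark}
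Proposition \ref{prop:ave} does not need an orientation. Hence a stable harmonic map $f$ from a closed non-orientable surface into $M$ is constant. Indeed, on the oriented double cover each $\pi_i\circ f$ is $\pm$-holomorphic and invariant under an anti-holomorphic involution.
\end{remark}

\subsection{Proof of Corollary \ref{cor:main}}
The necessity in (i) is contained in Theorem \ref{thm:main1}. For the sufficiency, put $\Theta'=\{i\mid d_i>0\}$ and $\Theta''=\{i\mid d_i<0\}$. Let $G'$ and $G''$ be the subgroups of $G^\C$ generated by the subgroups $SL_2(\C)$ attached to these nodes. They commute, because $\Theta'$ and $\Theta''$ are separated. So there is a well-defined holomorphic map
\[
\iota:(G'\cdot o)\times(G''\cdot o)\to M,\qquad(a\cdot o,b\cdot o)\mapsto ab\cdot o .
\]
The map $\pi_i\circ\iota$ is independent of the second variable if $i\notin\Theta''$, and of the first if $i\notin\Theta'$.

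The orbits $G'\cdot o$ and $G''\cdot o$ are flag manifolds or points. In a flag manifold, every chain of rational curves deforms to the image of a holomorphic map from $\C P^1$ \cite[Theorems 2 and 3]{FP}. Applying this to chains of translates of the curves $\Gamma_i$, we obtain holomorphic maps $u':\C P^1\to G'\cdot o$ and $u'':\C P^1\to G''\cdot o$ in the classes $\sum_{\Theta'}d_i[\Gamma_i]$ and $\sum_{\Theta''}|d_i|[\Gamma_i]$. Then $f(z):=\iota(u'(z),u''(\bar z))$ has degree $(d_i)$ and satisfies Theorem \ref{thm:main1} (ii). This proves (i).

If the marked nodes are pairwise adjacent, Theorem \ref{thm:main1} shows that stable maps are $\pm$-holomorphic. Otherwise, (i) provides a stable sphere with two degrees of opposite signs. Since the diagram has no triangle, this proves (ii). \qed

\section{Classification II: integral varifolds}\label{sec:var}

Let $\bv$ be an integral $2$-varifold in $M$ with finite weight measure $\mu$ and tangent planes $\Pi_x$. For a smooth map $\phi$, we have $\bM(\phi_\#\bv)=\int|\wedge^2d\phi(\Pi_x)|\,d\mu$. As in \cite{LS}, $\bv$ is {\it stable} if, along the flow of every smooth vector field, the first derivative of $\bM$ is zero and the second is non-negative. The ``if'' part of Theorem \ref{thm:main2} is thus obvious. In this section we assume that $\bv$ is stable.

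\subsection{Tangent planes}
Choose a measurable orthonormal basis $e_1,e_2$ of $\Pi_x$, and write $Z:=\frac12(e_1-\ii e_2)=X+\overline Y$ with $X,Y$ of type $(1,0)$.

\begin{lemma}\label{lem:plane}
At $\mu$-almost every point, $X\cdot Y$ is null, and $\Theta(X)$ and $\Theta(Y)$ are separated.
\end{lemma}

\begin{proof}
Put $t=e_1\otimes e_1+e_2\otimes e_2$ and
\[
\mathcal I(U,W):=\int\Big\{\sum_kg(\nabla_{e_k}U,\nabla_{e_k}W)-g(\cR_tU,W)\Big\}d\mu .
\]
Let $H_W$ be the trace-free symmetric part of the form $g(\nabla_\cdot W,\cdot)$ on $\Pi_x$. For a stationary $2$-varifold, the second variation formula \cite{LS} reads
\[
\frac{d^2}{ds^2}\bM(\phi_{s\#}\bv)\Big|_{s=0}=\mathcal I(W,W)-2\int|H_W|^2d\mu,
\]
where $\phi_s$ is the flow of $W$. In particular, $\mathcal I$ is positive semi-definite.

If $V$ is a Killing field, then $\nabla^2_{u,u}V=-R(V,u)u$. So the integrand of $\mathcal I(V,W)$ is the divergence along $\Pi_x$ of the vector field dual to $u\mapsto g(\nabla_uV,W)$. By stationarity, $\mathcal I(V,W)=0$, and hence
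\[
\mathcal I(JV,JW)=\int\{g(\cR_tV,W)-g(\cR_tJV,JW)\}\,d\mu .
\]
Lemma \ref{lem:alg} (i) gives $\sum_s\mathcal I(JV_s,JV_s)=0$. By stability, $H_{JV_s}=0$ almost everywhere and $\mathcal I(JV_s,JV_s)=0$. The Cauchy-Schwarz inequality then gives $\mathcal I(JV_s,JW)=0$ for all $W$. Therefore $\cR_t$ commutes with $J$ almost everywhere, and $X\cdot Y$ is null.

It remains to exclude Proposition \ref{prop:null} (ii) in a factor $G_2$. Translate the point to $o$. The vanishing of $H_{JV}$ means that
\[
0=g(J\Lambda(V)Z,Z)=2\ii\,g(\Lambda(V)X,\overline Y).
\]
This holds for all $V\in\fg$, hence for all $V\in\fg^\C$. Reversing the orientation of $\Pi_x$ if necessary, we may assume that the components of $X$ and $Y$ in this factor have weights $\sigma$ and $\sigma+\tau$. Then $V=E_\tau$ violates the equation, by \eqref{eq:nom}.
\end{proof}

Consequently, each non-zero $d\pi_i|_{\Pi_x}$ is complex linear for exactly one orientation of $\Pi_x$. Put $\epsilon_i(x)=\pm1$ according as this orientation is $\pm e_1\wedge e_2$, and put $\epsilon_i(x)=0$ if $d\pi_i|_{\Pi_x}=0$. We obtain integer rectifiable currents
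\[
C_i(\eta):=\int\epsilon_i\,\eta(e_1,e_2)\,d\mu .
\]

\begin{lemma}\label{lem:semi}
For every $\psi\in C^\infty(M)$ and every $1$-form $\beta$ on $M_i$, we have $C_i(d(\psi\,\pi_i^*\beta))=0$.
\end{lemma}

\begin{proof}
Let $\II$ be the second fundamental form of the complex submanifold $M\subset\widehat M$. In each factor of $\widehat M$, one of $X,Y$ has zero component. So the Gauss equation gives $0=R(X,\overline X,Y,\overline Y)=-|\II(X,Y)|^2$. It follows that $\II(e_1,e_1)+\II(e_2,e_2)=8\,{\rm Re}\,\II(X,Y)=0$. Hence $\bv$ is also stationary in $\widehat M$.

Extend $\psi$ to $\widehat M$, and let $W$ be the vector field tangent to the $i$-th factor with $\omega_i(W,\cdot)=\psi\beta$. Then
\[
d(\psi\,\pi_i^*\beta)(e_1,e_2)=\omega_i(\nabla_{e_1}W,d\pi_ie_2)-\omega_i(\nabla_{e_2}W,d\pi_ie_1).
\]
Using $d\pi_ie_2=\epsilon_iJd\pi_ie_1$, we get ${\rm div}_{\Pi_x}W=\lambda_i\epsilon_i\,d(\psi\,\pi_i^*\beta)(e_1,e_2)$. Now integrate.
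\end{proof}

Taking $\psi=1$, we see that $Z_i:=\pi_{i\#}C_i$ is a closed, positive, integer rectifiable current of bidimension $(1,1)$. By King's theorem \cite{King}, such a current is an effective holomorphic $1$-cycle. There is no cancellation in the push-forward, so its varifold is $\pi_{i\#}\bv$.

\subsection{The currents $C_i$ are cycles}
We use the standard Lipschitz approximation of multi-valued functions, as in \cite{DS1, DS2}.

\begin{lemma}\label{lem:cycle}
$\p C_i=0$.
\end{lemma}

\begin{proof}
We drop the index $i$, and embed $M$ isometrically in some $\R^n$. The Jacobian of $\pi$ is non-zero on the carrier of $C$. By the area formula, $C$ is supported over the curve $\mathcal A:={\rm spt}\,Z$, and it has no mass over sets of area zero.

Let $B$ be a small coordinate disc in the regular part of $\mathcal A$, and let $m$ be the multiplicity of $Z$ on $B$. For almost every $y\in B$, the points of the carrier over $y$, repeated according to multiplicity, form an unordered $m$-tuple $u(y)=\{u_1(y),\dots,u_m(y)\}$. Let $Du_k(y)$ be the inverse of $d\pi$ on the tangent plane at $u_k(y)$. It is conformal, so $\int_B\sum_k|Du_k|^2\leq2\bM(C)$. Thus $h:=\sum_k|Du_k|$ belongs to $L^2(B)$, and so does its maximal function $h^\sharp$.

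For $\psi\in C^\infty(\R^n)$, Lemma \ref{lem:semi} says that $u^\psi:=\sum_k\psi(u_k)$ has weak differential $\sum_kd\psi\circ Du_k$. The usual pointwise inequality for Sobolev functions gives, outside a null set,
\[
|u^\psi(y)-u^\psi(y')|\leq c\,{\rm Lip}(\psi)\,|y-y'|\,(h^\sharp(y)+h^\sharp(y')).
\]
Let $\psi$ run through a countable dense family of $1$-Lipschitz functions. By Kantorovich duality, the supremum of the left hand side is the matching distance between $u(y)$ and $u(y')$. Hence $u$ is $cL$-Lipschitz on $K_L:=\{h^\sharp\leq L\}$, after removing a null set. Moreover, $L^2|B\setminus K_L|\to0$ as $L\to\infty$.

By \cite[Theorem 1.7]{DS1}, $u|_{K_L}$ extends to a $cL$-Lipschitz $m$-valued function on $B$, for a larger constant $c$. By \cite[Theorem 2.1]{DS2}, its graph is a current $C'_L$ without boundary in $B\times\R^n$. Let $C'$ be the image of $C|_{\pi^{-1}(B)}$ under $x\mapsto(\pi(x),x)$. Over $K_L$, the currents $C'_L$ and $C'$ have the same carrier, multiplicity and orientation. Over $B\setminus K_L$, the mass of $C'_L$ is at most $c(1+L^2)|B\setminus K_L|$, and the mass of $C'$ also tends to zero. So $C'_L\to C'$ in mass, and $\p C'=0$.

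Thus $\p C$ is supported over the finite singular set of $\mathcal A$. Choose logarithmic cut-off functions $0\leq\chi_n\leq1$ on $M_i$ which vanish near this set, tend to $1$ elsewhere, and satisfy $\int_Z|d\chi_n|^2\to0$. For a $1$-form $\theta$ on $M$,
\[
0=C\big((\chi_n\circ\pi)\,d\theta\big)+C\big(d(\chi_n\circ\pi)\wedge\theta\big).
\]
The first term tends to $C(d\theta)$. By conformality and the Cauchy-Schwarz inequality, the second is bounded by $\sup|\theta|\,\bM(C)^{1/2}(\int_Z|d\chi_n|^2)^{1/2}$. Hence $C(d\theta)=0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main2}}
For any $\epsilon_i\in\{0,\pm1\}$, the form $\sum_i\epsilon_i\lambda_i\pi_i^*\omega_i$ has comass at most one, by \eqref{eq:sum} and the Cauchy-Schwarz inequality. For $\epsilon_i=\epsilon_i(x)$, its value on $e_1\wedge e_2$ is $\sum_i\lambda_i|d\pi_ie_1|^2=1$. Therefore
\[
\bM(\bv)=\sum_i\lambda_iC_i(\pi_i^*\omega_i)=\sum_iA_i\deg Z_i .
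\]
If $\phi$ is homotopic to the identity, Lemma \ref{lem:cycle} gives
\[
\bM(\phi_\#\bv)\geq\sum_i\lambda_iC_i(\phi^*\pi_i^*\omega_i)=\sum_i\lambda_iC_i(\pi_i^*\omega_i)=\bM(\bv).
\]

Finally, suppose that the marked nodes are pairwise adjacent. By Lemma \ref{lem:plane}, $X=0$ or $Y=0$ almost everywhere, so $\Pi_x$ is a complex line. Let $C$ be the current obtained from $\bv$ with the complex orientation. Since ${\rm div}_{\Pi_x}W=d(\iota_W\omega)(e_1,Je_1)$, stationarity means $\p C=0$. By King's theorem, $C$ is an effective holomorphic cycle. Conversely, such cycles are calibrated by $\omega$, hence stable. \qed

\begin{example}
In general, $\bv$ need not be a union of branched minimal surfaces. Let $M=(S^2)^3$ with equal factors, let $r$ be the reflection of $S^2$ in the equator, and let $z$ run through the upper hemisphere. The four discs
\[
(z,z,z),\quad(z,rz,rz),\quad(rz,z,rz),\quad(rz,rz,z)
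\]
meet along their common boundary, and no two of their conormals are opposite. The three currents $C_i$ of their union are cycles. By the computation above, this union is stable.
\end{example}

\section{Local minimizers in higher dimensions}\label{sec:high}

\subsection{Differential operators at a point}
Let $\cD$ be the space of linear functionals on germs of holomorphic functions at $o$ which depend only on a finite jet. Let $\cD_k$ be the subspace of those of order at most $k$, and let $\delta$ be the evaluation at $o$. The group $P$ and the Lie algebra $\fg^\C$ act compatibly on $\cD$. We have $\cD=U(\fg^\C)\delta$, $\fp\,\delta=0$ and $\cD_k/\cD_{k-1}=S^k(\fg^\C/\fp)$. That is, $\cD$ is a generalized Verma module of lowest weight $0$. We denote the corresponding module for $M_i$ by $\cD^i$. The push-forward $\pi_{i*}:\cD\to\cD^i$ is equivariant.

\begin{lemma}\label{lem:verma}
Let $D\in\cD^i$ be a non-zero element of order at most two and of weight $\nu\neq0$. If $D$ is annihilated by all $E_{-\alpha_j}$, then $\nu=\alpha_i$.
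\end{lemma}

\begin{proof}
Put $\fq=\fg^\C/\fp_i$. Its weights are the roots with $n_i>0$. The corresponding root spaces form the ideal generated by $E_{\alpha_i}$ in the Lie algebra generated by all $E_{\alpha_j}$. So if $\beta\neq\alpha_i$ is a weight of $\fq$, then some $\beta-\alpha_j$ is also a weight of $\fq$. Hence, up to scale, $E_{\alpha_i}$ is the only weight vector of $\fq$ annihilated by all $E_{-\alpha_j}$. This settles the case of order one.

Suppose that $D$ has order two, and write its symbol as $S=\sum_\alpha E_\alpha\otimes u_\alpha\in\fq\otimes\fq$. Take $\alpha$ of least height with $u_\alpha\neq0$. Since $E_{-\alpha_j}S=0$, we get $E_{-\alpha_j}E_\alpha=0$ in $\fq$ for all $j$. Thus $\alpha=\alpha_i$, and $\nu=\alpha_i+\beta$ for a weight $\beta$ of $\fq$.

Let $\rho$ be the half sum of the positive roots, and $s_i$ the reflection in $\alpha_i$. The Casimir element acts by zero on $\cD^i$, and by $(\nu,\nu-2\rho)$ on the lowest weight vector $D$. Using $|\alpha_i|^2=2(\alpha_i,\rho)$, we obtain
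\[
|\beta|^2=2(\beta,\rho-\alpha_i)=2(s_i\beta,\rho).
\]
So the coroot of $s_i\beta$ has height one, and $s_i\beta=\alpha_j$ is simple. As $\beta$ is positive, $j\neq i$. Hence $\nu\in\alpha_j+\Z\alpha_i$, and $\alpha_i+\beta$ is the only way of writing $\nu$ as a sum of two positive roots. Therefore $S$ is a multiple of $E_{\alpha_i}\cdot E_\beta$ with $\beta\neq\alpha_i$. By the first paragraph, some $E_{-\alpha_k}$ does not annihilate this tensor, a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main3} (i)}
The function $e(a):=\bE(a\circ f)$ on $G^\C$ descends to the symmetric space $G\backslash G^\C$. The geodesics through $Ga$ are the curves $G\exp(r\ii V)a$ $(r\in\R)$ with $V\in\fg$, and $\exp(r\ii V)$ is the flow of $JV$. So the Laplacian of $e$ at $Ga$ is, up to sign,
\[
\frac12\int_N{\rm tr}\,(a\circ f)^*\Big(\sum_sL_{JV_s}^2g\Big).
\]
The form $\sum_sL_{JV_s}^2\omega$ is $G$-invariant and exact. By averaging, it has an invariant primitive, which is zero because $\fm$ has no $T$-fixed vector. The fields $JV_s$ preserve $J$, so $\sum_sL^2_{JV_s}g=0$ as well. Thus $e$ is harmonic.

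Since $e$ has a local minimum at the origin, it is constant nearby. Hence $a\circ f$ is again a local minimum of $\bE$ for all $a\in G^\C$ close to $1$. In particular, it is harmonic.

Fix $x\in N$. We may assume $f(x)=o$. Define $D\in\cD_2$ by $D\psi:=\Delta(\psi\circ f)(x)$. For $a\in P$, the functional attached in this way to $a\circ f$ is $a_*D$. Let $z^1,\dots,z^n$ be holomorphic coordinates at $o$ in which the Christoffel symbols vanish at $o$, and put
\[
\mathcal H:=\{D'\in\cD_2\mid D'1=D'z^1=\dots=D'z^n=0\}.
\]
Then $\mathcal H\cap\cD_1=0$. The harmonic map equation for $a\circ f$ at $x$ says that $a_*D\in\mathcal H$. This holds for $a\in P$ close to $1$, hence for all $a\in P$ by analyticity. So the $P$-module $\mathcal U$ generated by $D$ is contained in $\mathcal H$.

Suppose $\pi_{i*}\mathcal U\neq0$. This finite-dimensional $\fp$-module contains a non-zero weight vector annihilated by all $E_{-\alpha_j}$. That vector kills the constants, so it is not a multiple of $\delta$, and its weight is non-zero. By Lemma \ref{lem:verma}, the weight is $\alpha_i$. Then $\alpha_i$ is also a weight of $\mathcal U$. But the corresponding weight space of $\cD$ is spanned by $E_{\alpha_i}\delta\in\cD_1$, a contradiction.

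Therefore $\pi_{i*}D=0$. This says that $\Delta(\psi\circ\pi_i\circ f)(x)=0$ for every holomorphic germ $\psi$ on $M_i$ at $\pi_i(f(x))$. \qed

\section{The case of $G_2/T^2$}\label{sec:g2}

In this section we prove Theorem \ref{thm:main3} (ii). Let $M=G_2/T$ with $\lambda_\sigma=1$ and $\lambda_\tau=2$. By Lemma \ref{lem:roots}, the tensor $E_\sigma\cdot E_{\sigma+\tau}$ spans a homogeneous line bundle $\mathcal L\subset S^2T^{1,0}M$ of null tensors. We identify covariant and contravariant tensors by $g$, and denote by $t'$ the $J$-invariant part of a symmetric $2$-tensor $t$.

\begin{lemma}\label{lem:div}
There is a smooth divergence-free real symmetric $2$-tensor $t_1$ on $M$ such that $t_1^{2,0}$ is a non-zero section of $\mathcal L$.
\end{lemma}

\begin{proof}
We work in the isotypic components of the representation $\R^7$ of $G_2$, which are finite-dimensional. The weights of this representation are $0$ and the short roots, each with multiplicity one, and $2\sigma+\tau$ is short. By Frobenius reciprocity, the component has real dimension $7$ in $C^\infty(M,\R)$ and $14$ in $\Gamma(\mathcal L)$. Let $\mathcal W$ be the component in the space of vector fields, and put $\mathcal W_0:=\{W\in\mathcal W\mid(L_Wg)'=0\}$.

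If $W\in\mathcal W_0$, then the closed form $L_W\omega$ has no $(1,1)$-part. Its $(2,0)$-part is holomorphic, hence zero as $M$ is rational. So $W$ is Hamiltonian, and $\dim\mathcal W_0\leq7$. Thus there is a non-zero $S$ in the component of $\Gamma(\mathcal L)$ such that ${\rm Re}\,S$ is $L^2$-orthogonal to $L_Wg$ for all $W\in\mathcal W_0$. The functional $W\mapsto\int g({\rm Re}\,S,L_Wg)$ on $\mathcal W$ then factors through $W\mapsto(L_Wg)'$. So we can choose $W_1\in\mathcal W$ such that
\[
t_1:={\rm Re}\,S+(L_{W_1}g)'
\]
is orthogonal to $L_Wg$ for all $W\in\mathcal W$. The divergence of $t_1$ lies in $\mathcal W$, and therefore vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3} (ii)]
For small $\varepsilon$, the tensor $t_\varepsilon:=g^{-1}+\varepsilon t_1$ is positive definite. Since $\dim_\R M=12\neq2$, there is a metric $h_\varepsilon$ with $h_\varepsilon^{-1}\,dv_{h_\varepsilon}=t_\varepsilon\,dv_g$. Let $f_\varepsilon:(M,h_\varepsilon)\to(M,g)$ be the identity map. It is harmonic because $t_\varepsilon$ is divergence-free. Its Hessian is
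\[
\Hess_\varepsilon(W,W)=\int_M\Big\{\sum_{k,l}t_\varepsilon^{kl}g(\nabla_kW,\nabla_lW)-g(\cR_{t_\varepsilon}W,W)\Big\}dv_g .
\]
As $t_\varepsilon^{2,0}$ is null, \eqref{eq:jac} and Lemma \ref{lem:alg} (ii) show that the space $\fg\oplus J\fg$ of vector fields lies in the kernel of $\Hess_\varepsilon$.

The form $\Hess_0$ is the Hessian of the identity map of a K\"ahler manifold. It is non-negative, and its kernel consists of the holomorphic vector fields \cite{Smith}. On the full flag manifold $M$, these form exactly $\fg\oplus J\fg$ \cite{Dem}. By ellipticity, $\Hess_0$ is $H^1$-coercive on the $L^2$-orthogonal complement of this space. The same is then true of $\Hess_\varepsilon$ for small $\varepsilon$. Hence $f_\varepsilon$ is stable.

On the other hand, both $\sigma$ and $\sigma+\tau$ have $n_\sigma>0$. So $d\pi_\sigma(t_\varepsilon^{2,0})\neq0$ at some point if $\varepsilon\neq0$. Up to a positive factor, this tensor is the symbol of $\psi\mapsto\Delta(\psi\circ\pi_\sigma\circ f_\varepsilon)$ on holomorphic germs. Thus $\pi_\sigma\circ f_\varepsilon$ is not a pseudo harmonic morphism, and by part (i), $f_\varepsilon$ is not a local minimum.
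\end{proof}

\begin{thebibliography}{99}

\bibitem{Besse} A. L. Besse, {\it Einstein manifolds}, Springer, 1987.

\bibitem{BdB} D. Burns and P. de Bartolomeis, {\it Applications harmoniques stables dans $\mathbf P^n$}, Ann. Sci. \'Ecole Norm. Sup. (4) {\bf 21} (1988), 159--177.

\bibitem{BBBR} D. Burns, F. Burstall, P. de Bartolomeis and J. Rawnsley, {\it Stability of harmonic maps of K\"ahler manifolds}, J. Differential Geom. {\bf 30} (1989), 579--594.

\bibitem{Chen} J. Chen, {\it Stable harmonic maps into the complex projective spaces}, J. Differential Geom. {\bf 43} (1996), 42--65.

\bibitem{DS1} C. De Lellis and E. Spadaro, {\it $Q$-valued functions revisited}, Mem. Amer. Math. Soc. {\bf 211} (2011), no. 991.

\bibitem{DS2} C. De Lellis and E. Spadaro, {\it Multiple valued functions and integral currents}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) {\bf 14} (2015), 1239--1269.

\bibitem{Dem} M. Demazure, {\it Automorphismes et d\'eformations des vari\'et\'es de Borel}, Invent. Math. {\bf 39} (1977), 179--186.

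\bibitem{FP} W. Fulton and R. Pandharipande, {\it Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. {\bf 62}, Part 2, Amer. Math. Soc., 1997, 45--96.

\bibitem{Itoh} M. Itoh, {\it On curvature properties of K\"ahler $C$-spaces}, J. Math. Soc. Japan {\bf 30} (1978), 39--71.

\bibitem{Kaj} T. Kajigaya, {\it Nonexistence of stable discrete maps into some homogeneous spaces of nonnegative curvature}, arXiv:2306.14098.

\bibitem{King} J. R. King, {\it The currents defined by analytic varieties}, Acta Math. {\bf 127} (1971), 185--220.

\bibitem{KN} S. Kobayashi and K. Nomizu, {\it Foundations of differential geometry, Vol. II}, Interscience, 1969.

\bibitem{LS} H. B. Lawson and J. Simons, {\it On stable currents and their application to global problems in real and complex geometry}, Ann. of Math. (2) {\bf 98} (1973), 427--450.

\bibitem{Lee} C.-H. Lee, {\it Holomorphic sectional curvature of flag manifolds via K\"ahler reduction}, arXiv:2611.16181.

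\bibitem{LP} X. Li and P. Petersen, {\it Holomorphic sectional curvature and the Calabi operator on K\"ahler $C$-spaces}, arXiv:2611.07402.

\bibitem{Lou} E. Loubeau, {\it Pseudo harmonic morphisms}, Internat. J. Math. {\bf 8} (1997), 943--957.

\bibitem{OhU} Y. Ohnita and S. Udagawa, {\it Stable harmonic maps from Riemann surfaces to compact Hermitian symmetric spaces}, Tokyo J. Math. {\bf 10} (1987), 385--390.

\bibitem{SY} Y.-T. Siu and S.-T. Yau, {\it Compact K\"ahler manifolds of positive bisectional curvature}, Invent. Math. {\bf 59} (1980), 189--204.

\bibitem{Smith} R. T. Smith, {\it The second variation formula for harmonic mappings}, Proc. Amer. Math. Soc. {\bf 47} (1975), 229--236.

\bibitem{Tak} M. Takeuchi, {\it Stability of certain minimal submanifolds of compact Hermitian symmetric spaces}, T\^ohoku Math. J. (2) {\bf 36} (1984), 293--314.

\end{thebibliography}

\end{document}
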